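\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sthree}{\operatorname{S}^3}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\e}{\epsilon}
\newcommand{\ml}{\langle}
\newcommand{\mr}{\rangle}
\newcommand{\hR}{\hat R}
\newcommand{\subhead}[1]{\medskip\begin{center}\emph{#1}\end{center}\smallskip}

\title[An exotic $T_1\Sph^4$ and Cheeger deformations]
{Positive curvature on an exotic $T_1\Sph^4$\\ by a Cheeger deformation}
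\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the 3-Sasakian metric on the 7-manifold $P_2$ acquires positive
sectional curvature under a Cheeger deformation by its cohomogeneity one action.
This gives a short proof, without machine computation, of the theorem of
Dearricott and Grove--Verdiani--Ziller that an exotic unit tangent bundle of the
4-sphere carries a metric of positive curvature.
\end{abstract}

\maketitle

Closed manifolds of positive sectional curvature are difficult to produce. For
several decades all simply connected examples were homogeneous spaces or
biquotients (see the survey \cite{Z1}), and their curvature could be read off
from Lie brackets. The first example of another kind is due to Grove, Verdiani
and Ziller \cite{GVZ} and, independently, to Dearricott \cite{De2}. Further
examples have been announced recently, for instance in \cite{BH} and \cite{HLY},
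by methods which play no role here.

\smallskip

The purpose of this paper is to give a simple proof of the result of
\cite{GVZ,De2}:

\begin{main}\label{A}
Some closed 7-manifold of positive sectional curvature is homeomorphic to the
unit tangent bundle $T_1\Sph^4$ without being diffeomorphic to it.
\end{main}

The manifold is the cohomogeneity one $\SO(4)$-manifold $P_2$ of Grove, Wilking
and Ziller \cite{GWZ}, whose diffeomorphism type was determined by Goette
\cite{Go}. It is shown in \cite{GVZ} that $P_2$ even has \emph{strongly positive
curvature}: its curvature operator becomes positive definite after the addition
of a 4-form, as in the work of Thorpe \cite{Th} and P\"uttmann \cite{Pu}. We
recover this as well.

By \cite{GWZ}, $P_2$ comes with a 3-Sasakian metric, which fibers over one of
Hitchin's self-dual Einstein orbifolds \cite{Hi1}. Dearricott \cite{De1} proved
that shrinking the fibers of such a metric produces positive curvature exactly
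when the base is positively curved, and this Hitchin orbifold is not (see
\cite{Z2}). Both earlier proofs therefore construct a new metric on the base. In
\cite{De2} it is a conformal change of the Hitchin metric. In \cite{GVZ} the
metric and the principal connection are replaced by piecewise polynomials, and
the minors of three $5\times5$ matrices are shown to be positive by Sturm's
theorem, in a computation done with Maple.

Our observation is that no new metric has to be designed. It is enough to shrink
the orbits of the whole group, and not only the fibers.

\begin{main}\label{B}
Let $g_s$ be the Cheeger deformation of the 3-Sasakian metric on $P_2$ by the
action of $\SO(4)$. For all sufficiently large $s$, the smooth invariant metric
$g_s$ has strongly positive curvature.
\end{main}

The reason is the O'Neill term in M\"uter's curvature formula for a Cheeger
deformation \cite{Ch,Mu,Z3}. This term is often discarded, but it does not decay
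as $s\to\infty$, and it acts on planes which the bracket term misses. In our
situation a Killing field $Y$ on the base allows us to add
$\frac34\ml\nabla_vY,w\mr^2/|Y|^2$ to the curvature of the plane with
orthonormal basis $v,w$. In the normalization $\Ric=3$, the most negative
curvature of the base is about $-0.17$, whereas the gain on the corresponding
planes is about $0.54$. To cover all planes we only need three $2\times2$
determinants on a short interval. We estimate them directly from the Einstein
equations, without using Hitchin's explicit formulas.

For earlier uses of Cheeger deformations with large parameter see \cite{PW} and
\cite{CSS}, and for their effect on strongly positive curvature see \cite{BM}.
Our criterion, Proposition~\ref{criterion}, extends the sufficiency part of
\cite{De1}, whose strongly positive version appears in \cite{GVZ} and \cite{ADS}.
Apart from standard formulas, the proof relies only on the results of Hitchin,
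Grove--Wilking--Ziller and Goette stated in Theorem~\ref{known}. It uses nothing
from \cite{GVZ} or \cite{De2}.

\smallskip

The paper is organized as follows. Section 1 recalls the manifold and computes
the curvature of its 3-Sasakian metric. In Section 2 we reduce Theorem~\ref{B} to
an inequality on the base. Section 3 contains the equations of the base metric
and a bound for its curvature, and in Section 4 we verify the inequality. One
initial value for the equations is computed in the Appendix.

\section{The manifold and its 3-Sasakian metric}

We begin with the results that we quote. Let $\SO(3)$ act by conjugation on the
unit sphere $\Sph^4$ in the space of traceless symmetric $3\times3$ matrices. The
orbit space is an interval, and both singular orbits are copies of $\RP^2$.

\begin{thm}\label{known}\
\begin{itemize}
\item[(a)] {\rm(Hitchin \cite{Hi1})} There is an $\SO(3)$-invariant self-dual
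Einstein orbifold metric of positive scalar curvature on $\Sph^4$ which has
normal angle $2\pi/3$ along one singular orbit and is smooth elsewhere. We call
this Riemannian orbifold $B$.
\item[(b)] {\rm(Grove--Wilking--Ziller \cite[Theorem B]{GWZ})} The 3-Sasakian
$\SO(3)$-orbifold bundle (Konishi bundle) of $B$ is a smooth closed manifold, and
its universal cover is $P_2$. The group $G=\Sthree\times\Sthree$ acts
isometrically on $P_2$, effectively as $\SO(4)$. The first factor is the
3-Sasakian action, and the second one covers the action on $B$.
\item[(c)] {\rm(Goette \cite{Go})} $P_2$ is homeomorphic to $T_1\Sph^4$, and its
Eells--Kuiper invariant is $-\frac1{32}\in\mathbb Q/\Z$. As that of $T_1\Sph^4$
is $\pm\frac1{224}$, the two are not diffeomorphic.
\end{itemize}
\end{thm}

By (c), Theorem~\ref{A} follows from Theorem~\ref{B}.

\subhead{Curvature forms.}

On a Riemannian manifold $M$ write $\curv(v\wedge w)=\ml R(v,w)w,v\mr$. We call a
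quadratic form on $\Lambda^2T_pM$ a \emph{curvature form} if it agrees with
$\curv$ on all decomposable bivectors. These are precisely the quadratic forms of
the modified curvature operators $\hR+\hat\eta$, where $\eta$ is a 4-form at $p$.
The curvature is strongly positive if at each point some curvature form is
positive definite, and this clearly implies $\sec>0$. The condition on $\eta$ is
open and convex, so a partition of unity and averaging then yield a smooth
invariant 4-form.

\subhead{Curvature of the 3-Sasakian metric.}

We use the following standard facts, see \cite[Chapter 13]{BG}. After scaling $B$
to have scalar curvature $48$, the projection $\pi\colon P_2\to B$ is a
Riemannian submersion with totally geodesic fibers. The first factor of $G$ is
generated by orthonormal Killing fields $\xi_1,\xi_2,\xi_3$, which span the
vertical space $\mathcal V$ and satisfy
\begin{equation}\label{sasaki}
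R(v,w)\xi_k=\ml w,\xi_k\mr v-\ml v,\xi_k\mr w .
\end{equation}
On the horizontal space $\mathcal H$, the maps $J_kv=\nabla_v\xi_k$ are
anticommuting orthogonal complex structures. We put
$\omega_k(v\wedge w)=\ml J_kv,w\mr$, and identify $\mathcal H$ with the tangent
space of $B$, in an orbifold chart if necessary.

Decompose a bivector at $p\in P_2$ as
$$
\sigma=\tau+\sum_k\xi_k\wedge w_k+\nu,\qquad
\tau\in\Lambda^2\mathcal H,\quad w_k\in\mathcal H,\quad\nu\in\Lambda^2\mathcal V,
$$
and set $U=\sum_kJ_kw_k$.

\begin{lem}\label{form}
Given $\e\in\R$ and a curvature form $q_B$ of $B$ at $\pi(p)$, there is a
curvature form $q$ of $P_2$ at $p$ such that, whenever $\nu=0$,
$$
q(\sigma)=q_B(\tau)-3\sum\omega_k(\tau)^2+|U|^2+\e\Big(\sum|w_k|^2-|U|^2\Big).
$$
\end{lem}

\begin{proof}
Let $\sigma=(\xi+v)\wedge(\xi'+w)$ with $\xi,\xi'\in\mathcal V$ and
$v,w\in\mathcal H$, so that $\tau=v\wedge w$ and $\nu=\xi\wedge\xi'$. By
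\eqref{sasaki}, the difference between $R$ and the tensor of constant curvature
$1$ vanishes as soon as one argument is vertical. Hence
$\curv(\sigma)-|\sigma|^2=\curv(\tau)-|\tau|^2$, and O'Neill's formula gives
$$
\curv(\sigma)=q_B(\tau)-3\sum\omega_k(\tau)^2+\sum|w_k|^2+|\nu|^2 .
$$
The right hand side is thus a curvature form. Extend $J$ linearly to
$\mathcal V$. Then $U=J_\xi w-J_{\xi'}v$ and
$J_\xi J_{\xi'}=-\ml\xi,\xi'\mr\pm J_{\xi\times\xi'}$, so
$$
|U|^2-\sum|w_k|^2=\pm2\ml J_{\xi\times\xi'}v,w\mr=:\ell(\nu,\tau),
$$
where $\ell$ is bilinear. The quadratic form $|U|^2-\sum|w_k|^2-\ell(\nu,\tau)$
therefore vanishes on decomposable bivectors, and we may add $1-\e$ times it.
\end{proof}

\section{Cheeger deformations and the curvature operator}

In this section we find a condition on the base under which $g_s$ has strongly
positive curvature.

Let a compact Lie group $G$ with biinvariant metric $Q$ act isometrically on a
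closed manifold $(M,g)$. The Cheeger deformation $g_s$ is the $G$-invariant
metric for which
$$
(M\times G,\ g+\tfrac1sQ)\to(M,g_s),\qquad(p,h)\mapsto h^{-1}p,
$$
is a Riemannian submersion. Denote by $Z^*$ the action field of $Z\in\fg$, and
define $\mu\colon T_pM\to\fg$ by $Q(\mu v,Z)=\ml v,Z^*\mr$. We need two linear
maps on $\Lambda^2T_pM$, both formed with the metric $g$:
$$
b(v\wedge w)=[\mu v,\mu w]\in\fg,\qquad c_Z(v\wedge w)=\ml\nabla_vZ^*,w\mr\in\R .
$$

\begin{lem}\label{cheeger}
Suppose that at each $p\in M$ there is a curvature form $q$ of $g$ such that
every nonzero $\sigma\in\ker b$ admits some $Z\in\fg$ with
$$
q(\sigma)+6c_Z(\sigma)-3|Z^*_p|^2>0 .
$$
Then $g_s$ has strongly positive curvature for all large $s$.
\end{lem}

\begin{proof}
We first recall M\"uter's formula. At $(p,e)$ the vertical space consists of the
values of the Killing fields $\tilde Z=(Z^*,Z)$, and the horizontal space of the
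vectors $\tilde v=(v,-s\mu v)$. For $\sigma=v\wedge w$, the curvature of the
product on $\tilde v\wedge\tilde w$ is $q(\sigma)+\frac{s^3}4|b\sigma|^2$.
Furthermore
$\ml\nabla_{\tilde v}\tilde Z,\tilde w\mr=c_Z(\sigma)+\frac s2Q(Z,b\sigma)$, and
the O'Neill term equals
$3\max_Z\{2\ml\nabla_{\tilde v}\tilde Z,\tilde w\mr-|\tilde Z|^2\}$. Now
$$
q_s(\sigma)=q(\sigma)+\frac{s^3}4|b\sigma|^2
+3\max_{Z\in\fg}\Big\{2c_Z(\sigma)+sQ(Z,b\sigma)-|Z^*|^2-\frac1s|Z|^2\Big\}
$$
is a quadratic form on all of $\Lambda^2T_pM$. By the above, the isomorphism
$v\mapsto v+s(\mu v)^*$, which sends $v$ to the projection of $\tilde v$, carries
it to a curvature form of $g_s$.

If the lemma fails, there are $s_n\to\infty$ and points $p_n\to p$ such that
$g_{s_n}$ has no positive definite curvature form at $p_n$. Take the form $q$
given at $p$ and extend it continuously to nearby points by extending its 4-form.
There are unit bivectors $\sigma_n$ at $p_n$ with $q_{s_n}(\sigma_n)\le0$, and we
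may assume that $\sigma_n\to\sigma$. Choosing $Z=0$ shows that
$s_n^3|b\sigma_n|^2$ is bounded. Hence $s_nb\sigma_n\to0$ and $b\sigma=0$. For
any fixed $Z$ we now obtain $q(\sigma)+6c_Z(\sigma)-3|Z^*_p|^2\le0$ in the limit,
a contradiction.
\end{proof}

We apply this to $P_2$ and $G=\Sthree\times\Sthree$. For $Y\in\fso(3)$, the
symbols $Y^*$ and $c_Y$ will refer to the action on $B$.

\begin{prop}\label{criterion}
Suppose that at each point of $B$ there are a curvature form $q_B$ and a linear
map $\tau\mapsto Y=Y(\tau)$ from bivectors to $\fso(3)$ such that the quadratic
form
$$
F(\tau)=q_B(\tau)+6c_Y(\tau)-12|Y^*|^2
$$
is positive definite. Then $(P_2,g_s)$ has strongly positive curvature for all
large $s$.
\end{prop}

\begin{proof}
Let $q$ be as in Lemma~\ref{form} and let $\sigma\in\ker b$. The component of
$b\sigma$ in the first factor of $\fg$ is, up to scale, the image of $\nu$ under
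the cross product $\Lambda^2\mathcal V\to\mathcal V$. Thus $\nu=0$.

Choose $Z\in\fg$ with second component $Y(\tau)$, and with first component such
that the vertical part of $Z^*_p$ is $\sum\omega_k(\tau)\xi_k$. The horizontal
part of $Z^*$ is the lift of $Y^*$. Hence, at $p$ and for $v,w\in\mathcal H$,
\begin{align*}
\ml\nabla_vZ^*,w\mr&=c_Y(v\wedge w)+\sum\omega_k(\tau)\,\omega_k(v\wedge w),\\
\ml\nabla_{\xi_k}Z^*,w\mr&=\ml\nabla_{Z^*}\xi_k,w\mr=\ml J_kY^*,w\mr ,
\end{align*}
where the second line holds because $[\xi_k,Z^*]$ is vertical and the fibers are
totally geodesic. It follows that
$$
c_Z(\sigma)=c_Y(\tau)+\sum\omega_k(\tau)^2-\ml Y^*,U\mr,\qquad
|Z^*|^2=|Y^*|^2+\sum\omega_k(\tau)^2 ,
$$
and therefore
$$
q(\sigma)+6c_Z(\sigma)-3|Z^*|^2=F(\tau)+|U-3Y^*|^2+\e\Big(\sum|w_k|^2-|U|^2\Big).
$$
Since $F$ is positive definite and $Y$ is linear in $\tau$, we have
$|U|^2\le C\big(F(\tau)+|U-3Y^*|^2\big)$ for some $C>0$. For $0<\e<1/C$ the right
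hand side above is then positive unless $\sigma=0$, and Lemma~\ref{cheeger}
applies.
\end{proof}

A rescaling of $B$ multiplies the three terms of $F$ by the same constant. From
now on we may thus normalize $B$ by $\Ric=3$.

\section{The metric on the base}

We now write down the Einstein equations of $B$ and deduce that its negative
curvature is small and confined to a neighborhood of the smooth singular orbit.
Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

\subhead{The equations.}

Let $\gamma\colon[0,L]\to B$ be a unit speed minimal geodesic from the smooth
singular orbit to the other one. Choose the basis of $\fso(3)$ with
$[Y_i,Y_j]=Y_k$ so that the principal isotropy group $\Z_2^2$ consists of the
half turns about its three axes and the identity, $Y_1^*$ vanishes at
$\gamma(0)$, and $Y_2^*$ vanishes at $\gamma(L)$. If $\theta_k$ are the dual left
invariant forms, invariance under $\Z_2^2$ implies that the metric is
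$$
dt^2+v_1^2\theta_1^2+v_2^2\theta_2^2+v_3^2\theta_3^2,\qquad
v_k(t)=|Y_k^*|_{\gamma(t)} .
$$
At each end, the isotropy circle turns the tangent plane of the orbit once and
the normal cone twice. This gives
\begin{equation}\label{boundary}
\begin{aligned}
v_1(0)&=0,& v_1'(0)&=2,& v_2(0)&=v_3(0)=:a>0,\\
v_2(L)&=0,& v_2'(L)&=-\tfrac23,& v_1(L)&=v_3(L)>0 .
\end{aligned}
\end{equation}

Let $e_0,\dots,e_3$ be the frame dual to $dt,v_1\theta_1,v_2\theta_2,v_3\theta_3$,
and write $e_{0k}=e_0\wedge e_k$, $e_{ij}=e_i\wedge e_j$. Put
$$
u_k=\frac{v_i^2+v_j^2-v_k^2}{2v_iv_j},\qquad x_k=u_k-v_k',\qquad y_k=u_k+v_k' .
$$
From $d\theta_k=-\theta_i\wedge\theta_j$ and $u_iv_j+u_jv_i=v_k$ one sees that the
connection forms are
\begin{equation}\label{connection}
\ml\nabla e_0,e_k\mr=v_k'\theta_k,\qquad\ml\nabla e_i,e_j\mr=u_k\theta_k .
\end{equation}
In particular, the frame is parallel along $\gamma$ and extends to the end
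points. The second structure equation gives
\begin{align*}
\hR(e_{ij}-e_{0k})&=\frac{x_k-x_ix_j}{v_iv_j}\,e_{ij}-\frac{x_k'}{v_k}\,e_{0k},\\
\hR(e_{ij}+e_{0k})&=\frac{y_k-y_iy_j}{v_iv_j}\,e_{ij}-\frac{y_k'}{v_k}\,e_{0k}.
\end{align*}
As $B$ is Einstein, $\hR$ preserves $\Lambda^2_\pm$ and has trace $3$ on each.
The bivectors $e_{ij}\pm e_{0k}$ are therefore eigenvectors. The eigenvalues are
bounded, so $x_k$ and $y_k$ extend continuously to $[0,L]$, and \eqref{boundary}
yields
$$
x_1(0)=-1,\quad y_1(0)=3,\quad x_2(L)=\tfrac53,\quad y_2(L)=\tfrac13 .
$$
Since $v_1(0)=0$, we also have $y_2=y_1y_3$ and $y_3=y_1y_2$ at $t=0$, that is,
$y_2(0)=y_3(0)=0$.

Self-duality says that $\hR$ is the identity on one of $\Lambda^2_\pm$. It cannot
be the one spanned by the $e_{ij}+e_{0k}$, since then $y_2'=-v_2<0$, whereas
$y_2(0)<y_2(L)$. Writing $2K_k-1$ for the eigenvalue of $e_{ij}+e_{0k}$, we
arrive at the following first order form of the equations studied in
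\cite{To,Hi2}:
\begin{align}
x_k'&=v_k,& x_k-x_ix_j&=v_iv_j,\label{x}\\
y_k'&=(1-2K_k)v_k,& y_k-y_iy_j&=(2K_k-1)v_iv_j.\label{y}
\end{align}
Here $K_1+K_2+K_3=3$, and $K_k=-v_k''/v_k$ is the curvature of the plane $e_{0k}$.

At $t=L$, \eqref{x} reads $x_1=\frac53x_3$ and $x_3=\frac53x_1$. Hence
\begin{equation}\label{end}
(x_1,x_2,x_3)(L)=(0,\tfrac53,0),
\end{equation}
and $x_1,x_3<0$ on $[0,L)$ since these functions increase. At $t=0$, \eqref{x}
gives $x_2=-x_3=h$ with $h=\sqrt{1+a^2}$. The one remaining constant is computed
in the Appendix, using only \eqref{x} and these boundary values.

\begin{lem}\label{radius}
$a=\tan(\pi/5)$.
\end{lem}

By \eqref{y} we have $2K_1(0)-1=3/a^2=3+6/\sqrt5$. A quarter turn about the first
axis shows that $K_2(0)=K_3(0)$. Altogether, at $t=0$,
\begin{equation}\label{initial}
\begin{gathered}
x=(-1,h,-h),\qquad y=(3,0,0),\qquad K=(3+2\delta,-\delta,-\delta),\\
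v_3'=-v_2'=h/2,
\end{gathered}
\end{equation}
where
$$
a=0.7265\ldots,\qquad h=\sqrt5-1=1.2360\ldots,\qquad
\delta=\frac3{2\sqrt5}-\frac12=0.1708\ldots
$$

\subhead{Curvature bounds.}

Set $\beta_k=y_k/v_k$. We differentiate the second equation in \eqref{y} and use
$(v_iv_j)'=v_iy_j+v_jy_i-v_k$, which follows from $v_k'=y_k-u_k$. The result is
\begin{equation}\label{bianchi}
K_k'=(K_i-K_k)\beta_j+(K_j-K_k)\beta_i .
\end{equation}
Below we apply this to maxima and minima of the $K_k$. These are locally
Lipschitz, and their derivatives are understood almost everywhere.

\begin{lem}\label{monotone}
The $y_k$ are positive on $(0,L)$, and $\min_kK_k$ is nondecreasing on $[0,L]$.
In particular, $-\delta\le K_k\le3+2\delta$.
\end{lem}

\begin{proof}
By \eqref{y} and \eqref{initial}, all $y_k$ are positive for small $t>0$. As long
as this persists,
$$
y_k'=\frac{v_k}{v_iv_j}(y_iy_j-y_k)\ge-\frac{v_k}{v_iv_j}\,y_k ,
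$$
so none of them can vanish before $t=L$. By \eqref{bianchi}, the smallest $K_k$
then has nonnegative derivative. The upper bound follows from $\sum K_k=3$.
\end{proof}

\begin{lem}\label{bounds}
We have $L>\frac13$, and for $0\le t\le\frac13$ and $k=2,3$,
$$
v_k\le a(1+t),\qquad-\delta+1.55\,t^2\le K_k\le\tfrac16 .
$$
Moreover, $K_1,K_2,K_3$ are all positive on $[\frac13,L]$.
\end{lem}

\begin{proof}
Let $K^+$ and $K^-$ be the maximum and the minimum of $K_2,K_3$. Take
$T\le\min(\frac13,L)$ maximal such that $K^+\le\frac16$ and $v_2,v_3\le1$ on
$[0,T]$. We work on this interval, with $k=2,3$.

Since $|v_k''|=|K_k|v_k\le\delta$, we have $|v_k'-v_k'(0)|<0.057$. So $v_2$
decreases, $v_3$ increases, and $|v_k'|<0.676$. This implies
$$
\tfrac12<v_2\le a\le v_3\le a(1+t)<1 ,
$$
in particular $T<L$, and
$$
1-(t-r)\le\frac{v_k(r)}{v_k(t)}\le1+\tfrac32(t-r)\qquad\text{for }0\le r\le t .
$$
We insert these bounds into the integrated form of \eqref{y},
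\begin{equation}\label{beta}
\beta_k(t)=\int_0^t\big(1-2K_k(r)\big)\frac{v_k(r)}{v_k(t)}\,dr .
\end{equation}
First, $\beta_k\le(1+2\delta)(t+\frac34t^2)\le1.68\,t$. Since
$K_1\ge\frac83>K^+$, equation \eqref{bianchi} shows that
$$
(K^+)'\le(K_1-K^+)\max(\beta_2,\beta_3)\le(3+3\delta)\cdot1.68\,t\le6t .
$$
Thus $K^+\le-\delta+3t^2<\frac16$. Both conditions defining $T$ hold strictly at
$T$, and hence $T=\frac13$.

The bound on $K^+$ gives $1-2K_k(r)\ge1.34-6r^2$, so by \eqref{beta}
$$
\beta_k\ge\beta:=1.34\,t-0.67\,t^2-2t^3,\qquad\text{where }0\le\beta\le1.34\,t .
$$
It also gives $K_1-K^-\ge3-3K^+\ge3.5-9t^2$. Using \eqref{bianchi} again,
$$
(K^-)'\ge(3.5-9t^2)\beta\ge3.5\,\beta-12.06\,t^3 .
$$
For $t\le\frac13$ we have
$\int_0^t\beta\ge(0.67-\frac{0.67}9-\frac1{18})t^2=0.54\,t^2$, and therefore
$$
K^-+\delta\ge\Big(3.5\cdot0.54-\frac{12.06}{36}\Big)t^2=1.555\,t^2 .
$$
Finally, $1.55/9>\delta$. So all three $K_k$ are positive at $t=\frac13$, and they
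stay positive by Lemma~\ref{monotone}.
\end{proof}

\section{Positivity of the determinants}

We can now prove Theorem~\ref{B} by checking the hypothesis of
Proposition~\ref{criterion}. By symmetry it suffices to do so along $\gamma$.
Write
$$
\tau=\frac12\sum_k\big(m_k(e_{ij}-e_{0k})+n_k(e_{ij}+e_{0k})\big).
$$
Then $\ml\hR\tau,\tau\mr=\frac12\sum\big(m_k^2+(2K_k-1)n_k^2\big)$, and $|m|=|n|$
if $\tau$ is decomposable. Hence, for every $\lambda\in\R$,
$$
q_B(\tau)=\sum K_kn_k^2+\frac{3\lambda}{16}\big(|n|^2-|m|^2\big)
$$
is a curvature form. For $t\ge\frac13$ all $K_k$ are positive, and it is enough to
take $Y=0$ and a negative $\lambda$ close to $0$.

Now let $0\le t\le\frac13$. The action fields commute with the invariant frame,
so $\nabla_{e_l}Y_k^*=\nabla_{Y_k^*}e_l$ for $l=0,\dots,3$. By
\eqref{connection}, and by continuity at $t=0$,
$$
c_{Y_k}(\tau)=\tfrac12(x_km_k+y_kn_k).
$$
The estimates below show that no $x_k$ vanishes on this interval. We choose
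$$
\lambda=1-t,\qquad Y(\tau)=\frac18\sum r_kY_k,\qquad r_k=\frac{\lambda m_k}{x_k}.
$$
Substitution into $F$ gives
$$
\tfrac{16}3F(\tau)=\sum_k\big(D_kr_k^2+2y_kr_kn_k+E_kn_k^2\big),
$$
where
$$
D_k=\frac{x_k^2}{1-t}-v_k^2,\qquad E_k=\tfrac{16}3K_k+1-t .
$$
It remains to see that $D_k>0$ and $D_kE_k>y_k^2$.

\smallskip

\emph{The case $k=1$.} By Lemma~\ref{bounds} we have $K_1\ge\frac83$, so $E_1>14$.
Moreover $v_1$ is concave and $y_1$ decreases. Thus $v_1\le2t$,
$-x_1\ge1-t^2$ and $0<y_1\le3$. It follows that
$$
D_1\ge(1-t)(1+t)^2-4t^2=1+t-5t^2-t^3\ge\tfrac{20}{27},
$$
since the cubic is concave on $[0,\frac13]$, with values $1$ and $\frac{20}{27}$
at the ends. Hence $D_1E_1>10>y_1^2$.

\smallskip

\emph{The cases $k=2,3$.} Lemma~\ref{bounds} gives
$\int_0^tv_k\le\frac76at\le0.85\,t$. By \eqref{x} and \eqref{y},
$$
|x_k|\ge h-0.85\,t>0.95,\qquad0\le y_k\le(1+2\delta)\cdot0.85\,t\le1.15\,t .
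$$
Using $a^2<0.53$ and $\frac{16}3\delta<0.912$, we obtain
\begin{align*}
D_k&\ge0.9(1+t+t^2)-0.53(1+t)^2=0.37-0.16\,t+0.37\,t^2>0.3,\\
E_k&\ge0.088-t+8.2\,t^2>5t^2 .
\end{align*}
The last inequality holds because $3.2\,t^2-t+0.088$ has negative discriminant.
Hence $D_kE_k>1.5\,t^2\ge y_k^2$.

\smallskip

Thus $F$ is positive definite at every point of $B$. This proves Theorem~\ref{B},
and with it Theorem~\ref{A}.\qed

\section{Appendix}

\subhead{The radius of the smooth singular orbit.}

We prove Lemma~\ref{radius} by means of a first integral of \eqref{x}. It is a
period of an elliptic curve, as one expects from the isomonodromic description of
these metrics in \cite{Hi1,Hi2}, but it can be checked directly.

\begin{proof}[Proof of Lemma~\ref{radius}]
Let $\Pi=x_1x_2x_3$. On $(0,L)$ we have $x_1,x_3<0<x_2$, and
$x_k^2-\Pi=x_kv_iv_j$ by \eqref{x}. Hence $0<x_1^2,x_3^2<\Pi<x_2^2$, and we can
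define
$$
I(t)=\int_0^{\pi/2}\frac{\Pi-z}{z\sqrt{x_2^2-z}}\,d\phi,\qquad
z=x_1^2\cos^2\phi+x_3^2\sin^2\phi .
$$
Up to a constant factor, this is the contour integral
$$
\oint\frac{z-\Pi}{z\sqrt\Delta}\,dz,\qquad\Delta=\prod_k(z-x_k^2),
$$
along a loop which encloses the segment between $x_1^2$ and $x_3^2$, but neither
$0$ nor $x_2^2$. Locally in $t$ the loop can be kept fixed. By \eqref{x},
$$
(z-\Pi)x_k-x_ix_j(z-x_k^2)=z(x_k-x_ix_j)=z\,v_iv_j ,
$$
and therefore
\begin{align*}
\frac\partial{\partial t}\,\frac{z-\Pi}{z\sqrt\Delta}
&=\frac1{z\sqrt\Delta}\sum_kv_k\Big(\frac{(z-\Pi)x_k}{z-x_k^2}-x_ix_j\Big)\\
&=\frac{v_1v_2v_3}{\sqrt\Delta}\sum_k\frac1{z-x_k^2}
=-2v_1v_2v_3\,\frac\partial{\partial z}\,\frac1{\sqrt\Delta}.
\end{align*}
As $\sqrt\Delta$ is single valued along the loop, $I$ is constant.

We compare the limits at the two ends. The positive function $\Pi/z-1$ has
integral $\frac\pi2(x_2-1)$ over $0\le\phi\le\frac\pi2$. As $t\to L$,
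\eqref{end} shows that $\sqrt{x_2^2-z}\to\frac53$ uniformly. Thus
$$
I=\frac\pi2\cdot\frac23\cdot\frac35=\frac\pi5 .
$$
As $t\to0$, we have $x\to(-1,h,-h)$, so $\Pi$ and $x_2^2$ tend to $1+a^2$, and $z$
tends to $1+a^2\sin^2\phi$. The integrand stays bounded because
$0<\Pi-z<x_2^2-z$. By dominated convergence,
$$
I=\int_0^{\pi/2}\frac{a\cos\phi}{1+a^2\sin^2\phi}\,d\phi=\arctan a .
$$
Hence $a=\tan(\pi/5)$.
\end{proof}

\end{document}
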